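# Slowly rotating polytropes by direct iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Jang and Makino on slowly rotating solutions of the Euler–Poisson equations, for all adiabatic exponents $6/5<\gamma<2$. We show that the integral equation for the enthalpy is itself a contraction near the Lane–Emden solution, in a norm that measures the mean and the oscillation of a function on each sphere. The key estimate follows from Newton's shell theorem and the convexity of $t^{-1/2}$. The existence proof uses no spherical harmonics, compactness, Fredholm theory or implicit function theorem.

## 1. Introduction

### The theorem

Let $1<\nu<5$, where $\nu=1/(\gamma-1)$. Put $f(t)=\max(t,0)^\nu$, so that $f\in C^1(\mathbb R)$ and $f'\ge0$. The Lane–Emden function $\theta\in C^2[0,\infty)$ solves
$$(r^2\theta')'=-r^2f(\theta),\qquad \theta(0)=1,\quad\theta'(0)=0 .$$
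It is classical that $\theta$ has a finite zero $\xi$ [3]. Beyond $\xi$ it is negative and harmonic.

Fix $R\ge2\xi$ and let $B=\{x\in\mathbb R^3:|x|\le R\}$. Write $r=|x|$ and $\zeta=x_3/r$, and regard functions of $r$ as functions on $B$. For $\sigma\in C(B)$ put
$$K\sigma(x)=\frac1{4\pi}\int_B\frac{\sigma(y)}{|x-y|}\,dy,\qquad N\sigma=K\sigma-K\sigma(0).$$
After scaling, the enthalpy $u$ of a polytropic star rotating with squared angular velocity $\varepsilon/2$ is determined by
$$u=F(u):=1+\varepsilon g+Nf(u),\qquad g(x)=\tfrac14(x_1^2+x_2^2).\tag{1}$$
This is the equation $u=\varepsilon\mathfrak g+\mathcal G(u)$ of [7], written in Cartesian coordinates.

Call $u$ *even* if $u(-x)=u(x)$. Call it *symmetric* if it is invariant under rotations about the $x_3$-axis and under $x_3\mapsto-x_3$. Symmetric functions are even. The continuous symmetric functions form the space $\mathfrak E$ of [7].

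**Theorem.** *Let $1<\nu<5$ and $R\ge 2\xi$. There are $\varepsilon_0,\delta,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$, equation (1) has a continuous symmetric solution $\Theta$ on $B$ with the following properties.*

**(a)** *$\|\Theta-\theta\|_\infty+\|\nabla\Theta-\nabla\theta\|_\infty\le C\varepsilon$, and $\Theta\in C^{2,\alpha}(B)$ for every $0<\alpha<1$.*

**(b)** *For each $\zeta\in[-1,1]$ there is a unique $\Xi(\zeta)\in(0,2\xi)$ such that $\Theta>0$ for $r<\Xi(\zeta)$, $\Theta=0$ for $r=\Xi(\zeta)$, and $\Theta<0$ for $\Xi(\zeta)<r\le R$. The function $\Xi$ is continuous on $[-1,1]$ and $C^1$ on $(-1,1)$.*

**(c)** *The boundary of the star $\{\Theta>0\}$ is the $C^1$ surface $\{\Theta=0\}$. On it the outer normal derivative satisfies the physical vacuum condition $-\infty<\partial_n\Theta<0$.*

**(d)** *$\Theta$ is the only continuous even solution with $\|\Theta-\theta\|_\infty\le\delta$. The iterates $u_0=\theta$, $u_{n+1}=F(u_n)$ satisfy $\|u_n-\Theta\|_\infty\le C\varepsilon(9/10)^n$.*

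Existence together with (a)–(c) contains both main theorems of Jang and Makino [7, Theorems 1 and 2], which assume $2\le\nu<5$.

### Previous proofs

Lichtenstein [9] and Heilig [6] constructed slowly rotating stars by deforming a spherical one. Strauss and Wu [12] did so with the total mass fixed, and later continued such solutions globally [13]. The variational method of Auchmuty and Beals [1] requires $\gamma>4/3$.

The proof in [7] inverts $I-L$, where $L$ is the linearization of $F$ at $\theta$. It rests on the delicate inequality $\nu r^2\theta^{\nu-1}<6$ on $[0,\xi]$. The simplest proof I know of is the later one by Jang and Makino [8, Theorems 1 and 2], which avoids this inequality and covers $1<\nu<5$ and more general pressure laws. It has five steps.

1. Show that $L$ is compact, and use the Fredholm alternative to reduce invertibility of $I-L$ to injectivity.
2. Expand an element of the kernel in Legendre polynomials $P_j$.
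3. Derive a singular ordinary differential equation for each coefficient. Treat $j=0$ by the behaviour of its solutions at the origin, and obtain an integral representation for $j\ge2$.
4. Estimate that representation with the weight $-\theta'$, following Lichtenstein and Heilig. This gives the factor $3/(2j+1)<1$, and completeness of the $P_j$ gives injectivity.
5. Verify continuous Fréchet differentiability and apply the implicit function theorem in Banach spaces.

The local constructions in [12, 13] likewise use Fredholm theory, spherical harmonics and the implicit function theorem.

### What is new

The new ingredient is Lemma 1, an elementary bound for the oscillation of the potential of an even density. It controls all nonradial perturbations at once. Together with a one-line estimate for spherical means, it shows that $F$ is a contraction, so no operator has to be inverted. Of the five steps above, only the weight $-\theta'$ and one integration by parts remain.

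That weight and that integration by parts come from [9, 6, 8]. Two other devices are classical. Subtracting a lower bound from a kernel to reduce oscillation is Doeblin's argument for Markov chains [4]. The exponential weight for a Volterra operator is Bielecki's [2].

The range $1<\nu<5$ and local uniqueness among symmetric functions are already in [8]. The iteration in (d) is the self-consistent field method [10] with fixed central density. Price, Markakis and Friedman [11] proved convergence of its linearization in spherical symmetry, and reported numerical convergence for rotating stars. I am not aware of an earlier convergence proof for this iteration in the nonlinear rotating case.

## 2. Preliminaries

Constants $c,C,A>0$ depend only on $\nu$ and $R$. For a function $h$, let $\langle h\rangle_r$ be its mean on the sphere $|x|=r$, and let
$$\operatorname{osc}_rh=\max_{|x|=r}h-\min_{|x|=r}h .$$

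We use three textbook facts about the Newtonian potential. For the last two, see [5, Lemmas 4.1, 4.2 and 4.4].

* **(N1)** Newton's shell theorem: the mean of $|x-y|^{-1}$ over $|y|=s$ is $1/\max(|x|,s)$.
* **(N2)** If $\sigma\in C(B)$, then $K\sigma\in C^1(\mathbb R^3)$ and $\|N\sigma\|_{C^1(B)}\le C\|\sigma\|_\infty$.
* **(N3)** If $\sigma\in C^1(B)$ vanishes near $\partial B$, then $K\sigma\in C^{2,\alpha}(B)$ for all $0<\alpha<1$.

The operator $N$ commutes with orthogonal transformations. It therefore preserves radial, symmetric and even functions. By (N1),
$$\langle N\sigma\rangle_r=\int_0^R\Big(\frac1{\max(r,s)}-\frac1s\Big)\langle\sigma\rangle_s\,s^2\,ds=-\int_0^r s\Big(1-\frac sr\Big)\langle\sigma\rangle_s\,ds.\tag{2}$$

Put
$$\rho=f(\theta),\qquad a=f'(\theta),\qquad\psi=-\theta' .$$
The Lane–Emden equation gives
$$\psi(r)=\frac1{r^2}\int_0^r\rho(s)s^2\,ds\ge cr\qquad(0<r\le R).\tag{3}$$
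The inequality holds because $\psi(r)/r=\int_0^1\rho(rt)t^2\,dt$ is continuous and positive on $[0,R]$. Thus $\theta$ is strictly decreasing, and
$$0\le a\le\nu,\qquad a\psi=-\rho',\qquad\rho(R)=0.\tag{4}$$
By (2) and (3), the radial function $N\rho$ has derivative $-\psi$. It vanishes at the origin, so $\theta=1+N\rho$. In other words,
$$F(\theta)=\theta+\varepsilon g.\tag{5}$$

## 3. Two estimates

Let
$$q=\frac3{2+\sqrt2}<0.88 .$$

**Lemma 1.** *If $\sigma\in C(B)$ is even and $0<r\le R$, then*
$$\operatorname{osc}_rN\sigma\le\frac q{3r^2}\int_0^R\min(r,s)^3\,\operatorname{osc}_s\sigma\,ds .$$

*Proof.* Let $|x|=r$ and $|y|=s\ne r$. Since $\sigma$ is even, we may replace the kernel $|x-y|^{-1}$ in $K\sigma$ by
$$\frac12\Big(\frac1{|x-y|}+\frac1{|x+y|}\Big)=:\frac1{\sqrt{r^2+s^2}}+p(x,y).$$
The average of $|x-y|^2$ and $|x+y|^2$ is $r^2+s^2$, so convexity of $t^{-1/2}$ gives $p\ge0$. By (N1), the mean of $p(x,\cdot)$ over $|y|=s$ is
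$$D(r,s)=\frac1{\max(r,s)}-\frac1{\sqrt{r^2+s^2}} .$$
Now write
$$K\sigma(x)=\int_0^R\frac{\langle\sigma\rangle_s}{\sqrt{r^2+s^2}}\,s^2\,ds+\int_0^R\langle p(x,\cdot)\sigma\rangle_s\,s^2\,ds .$$
The first integral is constant on $|x|=r$. In the second, $\langle p(x,\cdot)\sigma\rangle_s$ lies between $D(r,s)\min_{|y|=s}\sigma$ and $D(r,s)\max_{|y|=s}\sigma$. Hence
$$\operatorname{osc}_rN\sigma\le\int_0^R s^2D(r,s)\operatorname{osc}_s\sigma\,ds .$$
Finally, let $t=\min(r,s)/\max(r,s)\le1$. Since $1+t^2\ge2t$ and $\sqrt{1+t^2}\ge\sqrt2\,t$,
$$s^2D(r,s)=\frac{s^2}{\max(r,s)}\cdot\frac{t^2}{1+t^2+\sqrt{1+t^2}}\le\frac{s^2}{\max(r,s)}\cdot\frac t{2+\sqrt2}=\frac q3\cdot\frac{\min(r,s)^3}{r^2}.\qquad\square$$

Let $\lambda=2\nu R$. For $h\in C^1(B)$ define the norm
$$\|h\|_*=\sup_{0<r\le R}\ \max\Big\{e^{-\lambda r}|\langle h\rangle_r|,\ \frac{\operatorname{osc}_rh}{\psi(r)}\Big\}.$$
We have $|h(x)|\le|\langle h\rangle_r|+\operatorname{osc}_rh$ and $\operatorname{osc}_rh\le2r\|\nabla h\|_\infty$. Together with (3), these give
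$$\|h\|_\infty\le A\|h\|_*,\qquad\|h\|_*\le C\|h\|_{C^1}.\tag{6}$$

**Lemma 2.** *If $h\in C^1(B)$ is even, then $\|N(ah)\|_*\le q\|h\|_*$.*

*Proof.* We may assume $\|h\|_*=1$. Since $a$ is radial, (4) gives
$$|\langle ah\rangle_s|\le\nu e^{\lambda s},\qquad\operatorname{osc}_s(ah)\le a(s)\psi(s)=-\rho'(s).$$
By (2),
$$|\langle N(ah)\rangle_r|\le\nu R\int_0^re^{\lambda s}\,ds\le\tfrac12e^{\lambda r}\le qe^{\lambda r}.$$
By Lemma 1, an integration by parts using $\rho(R)=0$, and (3),
$$\operatorname{osc}_rN(ah)\le-\frac q{3r^2}\int_0^R\min(r,s)^3\rho'(s)\,ds=\frac q{r^2}\int_0^r\rho(s)s^2\,ds=q\,\psi(r).\qquad\square$$

## 4. Proof of the theorem

**Contraction.** Let $U$ be the set of even $u\in C^1(B)$ with $\|u-\theta\|_\infty\le\delta$. For $u,v\in U$, the mean value theorem gives
$$f(u)-f(v)=a\,(u-v)+e,\qquad|e|\le\eta(\delta)\,|u-v| .$$
Here $\eta(\delta)\to0$ as $\delta\to0$, because $f'$ is uniformly continuous on bounded sets. By (N2) and (6),
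$$\|Ne\|_*\le C\|e\|_\infty\le CA\,\eta(\delta)\|u-v\|_* .$$
Fix $\delta>0$ so that $q+CA\,\eta(\delta)\le9/10$. Then Lemma 2 gives
$$\|F(u)-F(v)\|_*\le\tfrac9{10}\|u-v\|_*\qquad(u,v\in U).\tag{7}$$

**Existence and (d).** Suppose $10A\|g\|_*\,\varepsilon\le\delta$. The iterates $u_n$ are symmetric, and they are $C^1$ by (N2). By (5), $u_1-u_0=\varepsilon g$. If $u_0,\dots,u_n\in U$, then (6) and (7) give
$$\|u_{k+1}-u_k\|_\infty\le A\|u_{k+1}-u_k\|_*\le A\|g\|_*\,\varepsilon\,(9/10)^k\qquad(0\le k\le n).$$
Summing over $k$ shows that $u_{n+1}\in U$. By induction the bound holds for every $k$. Thus $u_n$ converges uniformly to a continuous symmetric function $\Theta$, and
$$\|u_n-\Theta\|_\infty\le10A\|g\|_*\,\varepsilon\,(9/10)^n\qquad(n\ge0).\tag{8}$$
By (N2), we can pass to the limit in $u_{n+1}=F(u_n)$ and obtain $\Theta=F(\Theta)$.

Also by (N2), every continuous solution of (1) is $C^1$. An even solution within distance $\delta$ of $\theta$ therefore lies in $U$, and (7) shows that it equals $\Theta$.

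**Properties (a)–(c).** We have $\Theta-\theta=\varepsilon g+N\big(f(\Theta)-f(\theta)\big)$. Since $f$ is locally Lipschitz, (N2) and the case $n=0$ of (8) give
$$\|\Theta-\theta\|_{C^1}\le C\varepsilon .$$
Recall that $\theta(\xi)=0$ and $\theta'\le-cr$. After decreasing $\varepsilon_0$, it follows that
$$\Theta>0\ \text{ for } r\le\tfrac12\xi,\qquad\partial_r\Theta<0\ \text{ for }\tfrac12\xi\le r\le R,\qquad\Theta<0\ \text{ for }\tfrac32\xi\le r\le R .$$
In particular, $f(\Theta)$ is $C^1$ and vanishes near $\partial B$. By (N3), $\Theta\in C^{2,\alpha}(B)$. This proves (a).

On each ray from the origin, $\Theta$ has exactly one zero $\Xi$. It lies in $(\xi/2,3\xi/2)$, and $\Theta$ has the signs stated in (b). Since $\partial_r\Theta\ne0$ there, the implicit function theorem of calculus shows that $\Xi$ is a $C^1$ function on the unit sphere. By symmetry it depends only on $\zeta$. This proves (b).

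Finally, $\nabla\Theta\ne0$ on $\{\Theta=0\}$. This set is therefore a $C^1$ surface bounding $\{\Theta>0\}$, with outer normal $-\nabla\Theta/|\nabla\Theta|$. Hence $\partial_n\Theta=-|\nabla\Theta|\in(-\infty,0)$. This proves (c) and completes the proof. $\square$

## 5. Complements

Nothing in this section is needed for the theorem.

### Oblateness

In [7, §7], the inequality $\Xi(0)>\Xi(1)$ is obtained from a Legendre expansion of the first-order term in $\varepsilon$. The iteration and a standard reflection argument show directly that the radius decreases all the way from the equator to the pole.

**Proposition.** *For small $\varepsilon>0$ and $0<\zeta<1$, we have $\Xi'(\zeta)\le-c\,\varepsilon\zeta$.*

*Proof.* Let $J=x_3\partial_1-x_1\partial_3$ and $Q=\{x\in B:x_1>0,\ x_3>0\}$. Since $K$ commutes with rotations, $JK\sigma=KJ\sigma$ for $\sigma\in C^1(B)$. Thus
$$Ju_{n+1}=\tfrac12\varepsilon x_1x_3+K\tau_n,\qquad\tau_n=f'(u_n)\,Ju_n .$$
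The function $\tau_n$ is odd in $x_1$ and odd in $x_3$. Put $\phi(t)=t^{-1/2}$, $t=|x-y|^2$ and $b_i=4x_iy_i$. For $x\in Q$, reflection gives
$$K\tau_n(x)=\frac1{4\pi}\int_Q\big[\phi(t)-\phi(t+b_1)-\phi(t+b_3)+\phi(t+b_1+b_3)\big]\tau_n(y)\,dy .$$
The bracket is nonnegative because $\phi$ is convex and $b_1,b_3>0$. Since $Ju_0=0$, induction gives $Ju_n\ge\frac12\varepsilon x_1x_3$ on $Q$ for all $n\ge1$. By (8) and (N2), $u_n\to\Theta$ in $C^1$, so $J\Theta$ satisfies the same inequality.

On the half-plane $x_2=0$, $x_1>0$ we have $J=-\sqrt{1-\zeta^2}\,\partial_\zeta$ and $x_1x_3=r^2\zeta\sqrt{1-\zeta^2}$. Therefore $\partial_\zeta\Theta\le-\frac12\varepsilon r^2\zeta$ for $0<\zeta<1$. At $r=\Xi(\zeta)>\xi/2$ this gives
$$\Xi'(\zeta)=\frac{\partial_\zeta\Theta}{|\partial_r\Theta|}\le-c\,\varepsilon\zeta.\qquad\square$$

### Other pressure and rotation laws

The proof of the theorem uses only that $f\in C^1(\mathbb R)$ is nondecreasing, that $f=0$ on $(-\infty,0]$, that $f(1)>0$, and that $\theta$ has a finite zero. For such an $f$, replace the bound $\nu$ on $a$ by $\max_B a$. Likewise, $g$ may be any symmetric $C^1$ function with $g(0)=0$, in which case the regularity assertion in (a) becomes $\Theta-\varepsilon g\in C^{2,\alpha}(B)$. The same proof thus gives the slowly rotating white dwarfs and the slow differential rotations of [8] at fixed central enthalpy.

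### The role of evenness

Differentiating $\theta=1+N\rho$ shows that the odd function $h=\partial_1\theta$ satisfies $N(ah)=h$. This mode corresponds to translating the star. Lemma 2 therefore cannot hold on all of $C^1(B)$ in any norm. Restricting to even functions removes the translations and supplies the lower bound on the kernel used in Lemma 1.

## References

[1] J. F. G. Auchmuty and R. Beals, Variational solutions of some nonlinear free boundary problems, *Arch. Rational Mech. Anal.* 43 (1971), 255–271.

[2] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, *Bull. Acad. Polon. Sci. Cl. III* 4 (1956), 261–264.

[3] S. Chandrasekhar, *An Introduction to the Study of Stellar Structure*, University of Chicago Press, 1939.

[4] W. Doeblin, Exposé de la théorie des chaînes simples constantes de Markoff à un nombre fini d'états, *Rev. Math. Union Interbalkan.* 2 (1938), 77–105.

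[5] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[6] U. Heilig, On Lichtenstein's analysis of rotating Newtonian stars, *Ann. Inst. H. Poincaré Phys. Théor.* 60 (1994), 457–487.

[7] J. Jang and T. Makino, On slowly rotating axisymmetric solutions of the Euler–Poisson equations, *Arch. Ration. Mech. Anal.* 225 (2017), 873–900; arXiv:1611.02812.

[8] J. Jang and T. Makino, On rotating axisymmetric solutions of the Euler–Poisson equations, *J. Differential Equations* 266 (2019), 3942–3972; arXiv:1712.05241.

[9] L. Lichtenstein, Untersuchungen über die Gleichgewichtsfiguren rotierender Flüssigkeiten, deren Teilchen einander nach dem Newtonschen Gesetze anziehen, *Math. Z.* 36 (1933), 481–562.

[10] J. P. Ostriker and J. W.-K. Mark, Rapidly rotating stars. I. The self-consistent-field method, *Astrophys. J.* 151 (1968), 1075–1088.

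[11] R. H. Price, C. Markakis and J. L. Friedman, Iteration stability for simple Newtonian stellar systems, *J. Math. Phys.* 50 (2009), 073505; arXiv:0903.3074.

[12] W. A. Strauss and Y. Wu, Steady states of rotating stars and galaxies, *SIAM J. Math. Anal.* 49 (2017), 4865–4914; arXiv:1703.04067.

[13] W. A. Strauss and Y. Wu, Rapidly rotating stars, *Comm. Math. Phys.* 368 (2019), 701–721; arXiv:1804.05413.

Theorem and section numbers for [7] and [8] refer to the arXiv versions.
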